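\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title[Modal expansions for two-phase models]{Weyl law, modal expansions and completeness for size-structured two-phase population models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the whole spectrum, and the whole time expansion of the solutions, of size-structured population models with two or more phases and a finite maximal size. Births and changes of phase are given by an arbitrary bounded operator on $L^1$, so that distributed recruitment and equal mitosis are both allowed. Let $\tau$ be the sum of the times needed to cross the size range in the various phases. After time $\tau$, all solutions satisfy one and the same scalar renewal equation. The spectrum is either empty or has a counting function asymptotic to $\ell r/\pi$, where $0<\ell\le\tau$. For $t>\tau$, every classical solution is the sum of its series of eigenmodes, suitably grouped, and the time $\tau$ is optimal. The generalized eigenfunctions are complete if and only if no nonzero solution dies out in finite time, if and only if $\ell=\tau$. In the two-phase model, these properties are equivalent to irreducibility for a generic smooth birth kernel, and they always fail for a separable one.
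\end{abstract}

\maketitle

\section{Introduction}

A population whose members alternate between proliferation and quiescence is expected to forget its initial size distribution. This property, asynchronous exponential growth, was proved for models with quiescence by Gyllenberg and Webb \cite{GW}, and by Farkas and Hinow \cite{FH} when newborns have distributed sizes. Mokhtar-Kharroubi and Richard \cite{MR} found the exact conditions under which the model of \cite{FH} is irreducible, has a nonempty spectrum and has a spectral gap. For models with one phase we refer to \cite{DHT,MS,CGY} and, in spaces of measures, to \cite{DFGM}. These works concern the dominant eigenvalue and its separation from the rest of the spectrum. In Lotka's theory of age structure, the dominant mode is only the first term of a series indexed by the roots of a scalar equation. The other terms describe population waves, and the validity of the series has been known to be delicate since Feller \cite{Feller}. With distributed sizes at birth, the usual characteristic equation is a functional equation \cite{CDF}. As far as we know, it has not been determined for such models how many eigenvalues there are, whether the series converges, or whether the modes determine the solution.

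We answer these three questions for the model of \cite{FH,MR},
\begin{equation}\label{model}
\left\{\begin{array}{rcl}
\partial_tu_1+\partial_s(\gamma_1u_1)&=&-(\mu+c_1)u_1+c_2u_2+\int_0^m\beta(s,y)u_1(t,y)\,dy,\\[2pt]
\partial_tu_2+\partial_s(\gamma_2u_2)&=&c_1u_1-c_2u_2,\\[2pt]
u_1(t,0)=u_2(t,0)&=&0 .
\end{array}\right.
\end{equation}
Here $u_1$ and $u_2$ are the densities of active and resting individuals of size $s\in(0,m)$, with $m<\infty$. The growth rates are $\gamma_1,\gamma_2$, the mortality is $\mu$, the switching rates are $c_1,c_2$, and $\beta$ is the birth kernel. In fact we treat any number $N$ of phases, and we replace the right-hand side by $Pu$, where $P$ is an \emph{arbitrary} real bounded operator on $\X=L^1(0,m)^N$. No compactness, smoothness, positivity or irreducibility is required. In particular equal mitosis, which is outside the scope of \cite{MR}, is included. We write $\A$ for the generator, $\{T(t)\}_{t\ge0}$ for the semigroup, $\Pi_\lambda$ for the spectral projection of an eigenvalue $\lambda$, and
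\[
\tau_i=\int_0^m\frac{ds}{\gamma_i(s)},\qquad \tau=\tau_1+\dots+\tau_N .
\]

Two observations drive the analysis.

(i) The Fredholm determinant of the problem is a sum over families of closed life histories, in which all the families that overlap cancel. It is therefore the Laplace transform of a measure on $[0,\tau]$.

(ii) Contours on which the resolvent is under control are provided by the trajectories of a holomorphic vector field built from this determinant. No information on the position of the eigenvalues is needed.

The results are as follows.

1. There is a finite signed measure $k$ on $(0,\tau]$, given by an explicit series, such that
\begin{equation}\label{renewal}
T(t)=\int_{(0,\tau]}T(t-r)\,k(dr)\qquad(t\ge\tau).
\end{equation}
The eigenvalues of $\A$, with their algebraic multiplicities, are the roots of the \emph{scalar} equation $\int e^{-\lambda r}k(dr)=1$ (see Theorem \ref{T:char}).

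2. Let $\ell$ be the largest point of the support of $k$, with $\ell=0$ if $k=0$. The number of eigenvalues of modulus at most $r$ is
\[
\frac{\ell}{\pi}\,r+o(r).
\]
A nonempty spectrum is always infinite (see Theorem \ref{T:weyl}). For positive models, $\ell$ is at most the maximal total duration of a family of disjoint closed life histories, with equality for generic rates (see Theorem \ref{T:cycles}).

3. For every $t>\tau$ and every $u$ in the domain of $\A$,
\[
T(t)u=\sum_{\lambda\in\sigma(\A)}T(t)\Pi_\lambda u
\]
in $L^1$, after a grouping of the terms which does not depend on $u$ (see Theorem \ref{T:series}). The time $\tau$ cannot be lowered in general. For \eqref{model} with $\beta$ H\"older continuous or of bounded variation in $s$, this holds for all $u\in\X$, and in operator norm when $t>2\tau$ (see Theorem \ref{T:two}).

4. A solution which decays faster than every exponential vanishes from time $\tau-\ell$ on, and the generalized eigenfunctions span the closure of the range of $T(\tau-\ell)$ (see Theorem \ref{T:small}). They are complete \emph{if and only if} $T(t)$ is injective, \emph{if and only if} $\ell=\tau$ (see Theorem \ref{T:complete}).

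5. In \eqref{model}, suppose that $\beta$ is of class $C^2$ and that
\begin{equation}\label{twist}
(\beta\,\partial_s\partial_y\beta-\partial_s\beta\,\partial_y\beta)(0,m)\ne0 .
\end{equation}
Then completeness is equivalent to irreducibility, and in that case $\ell=\tau_1+\tau_2$ (see Theorem \ref{T:twist}). If $\beta(s,y)=\beta_1(s)\beta_2(y)$, completeness always fails (see Theorem \ref{T:sep}).

The closest earlier results concern operators which have a finite characteristic matrix from the outset. For delay equations, the finite lifetime of small solutions is due to Henry \cite{Henry}, and the link between small solutions, completeness and the type of the characteristic function is due to Verduyn Lunel \cite{VL86,VL90}. Item 4 is modelled on their theorems. Kaashoek and Verduyn Lunel \cite{KVL} extend that theory to finite rank perturbations of Volterra operators. For mitosis with a positive minimal size, a scalar characteristic equation is derived in \cite{DHT,Heijmans}. Here $P$ is nonlocal and of infinite rank in general. Convergence theorems for the exponential series of delay equations are given in \cite{BC,VL90}; those known to us require assumptions on the kernel, which are not available for $k$. The grouping of terms goes back to Schwartz \cite{Schwartz}. Counting zeros by the length of a support is familiar in the theory of resonances \cite{Zworski,DP}, and the cancellation in (i) is of Karlin--McGregor type \cite{KM}. Paths along which the inverse of an entire function is integrable, and trajectories which escape in finite time, are studied in \cite{LRW,Langley}; we need a uniform and localized statement, which we prove directly. The case $m=\infty$, where the resolvent is not compact, is not considered.

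\section{Models with an arbitrary transition operator}

\subsection{Framework and hypotheses}

Let $\X=L^1(0,m)^N$, with complex scalars. In this section we assume only that:
\begin{enumerate}
\item $m<\infty$, $\gamma_i\in W^{1,\infty}(0,m)$ and $0<\gamma_0\le\gamma_i\le\bar\gamma$ for $1\le i\le N$;
\item $P$ is a real bounded operator on $\X$, of norm $\kappa$.
\end{enumerate}
We set
\[
Au=\big(-(\gamma_iu_i)'\big)_{i},\qquad D(A)=\{u\in W^{1,1}(0,m)^N:u(0)=0\},\qquad \A=A+P,
\]
and $R(\lambda)=(\lambda-\A)^{-1}$.

In phase $i$ we use the variable $a=\int_0^s dr/\gamma_i(r)$ and the unknown $\gamma_iu_i$. This identifies $\X$ isometrically with $L^1(E)$, where $E$ is the disjoint union of the intervals $E_i=[0,\tau_i]$, and it turns $A$ into $-\partial_a$. So $A$ generates a shift semigroup, and $\A$ generates a $C_0$-semigroup and has a compact resolvent. We denote by $a(y)$ the coordinate of $y\in E$. We write $z\prec y$ (resp.\ $z\preceq y$) if $z$ and $y$ lie in the same phase and $a(z)<a(y)$ (resp.\ $a(z)\le a(y)$). For every $\lambda\in\C$, the operator $R_0(\lambda)=(\lambda-A)^{-1}$ has the kernel
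\[
g_\lambda(y,z)=\mathbf 1_{z\prec y}\,e^{-\lambda(a(y)-a(z))}.
\]

By the representation theorem for operators on $L^1$ \cite[Theorem 3.1]{Kalton}, there is a finite signed measure $J$ on $E\times E$ such that
\[
\int_E\phi\,Pf=\int\phi(z)f(y)\,J(dy,dz),\qquad |J|(dy\times E)\le\kappa\,dy,
\]
for $f\in L^1(E)$ and bounded Borel functions $\phi$. We think of a point $q=(y,z)$ as a \emph{jump} from $y$ to $z$. In \eqref{model}, $J$ consists of births, of switches at constant size, and of a loss term carried by the diagonal.

We use two groups of classical facts. The first is due to Titchmarsh, Cartwright, Levinson and Hayman; see \cite[Lectures 16 and 17]{Levin}.

\begin{theorem}\label{T:entire}
Let $\nu$ be a finite measure whose support has convex hull $[0,\ell]$, and let $\hat\nu(\lambda)=\int e^{-\lambda r}\nu(dr)$.
\begin{enumerate}
\item The function $\hat\nu$ has $\ell r/\pi+o(r)$ zeros in $\{|\lambda|\le r\}$. For each $\delta>0$, only $o(r)$ of them satisfy $|\Re\lambda|>\delta|\lambda|$.
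\item We have $\log|\hat\nu(\lambda)|=\ell\max(-\Re\lambda,0)+o(|\lambda|)$ outside a union of discs. The radii of those discs whose centres lie in $\{|\lambda|\le r\}$ have sum $o(r)$.
\item If $h\ne0$ is integrable with compact support, then $\max\supp(\nu*h)=\ell+\max\supp h$.
\end{enumerate}
\end{theorem}

The second concerns a bounded measurable kernel $G$ on a space with a finite signed measure $J$. Its Fredholm determinant is
\[
\det(I-G)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det[G(q_j,q_l)]_{j,l=1}^n\,dJ^{\otimes n}.
\]
It equals the Carleman determinant $\det_2(I-G)$ in $L^2(|J|)$ multiplied by $\exp(-\int G(q,q)\,dJ)$. The rules for $\det_2$ (see \cite[Chapter 9]{Simon} and \cite{Smithies}) give the following.

\begin{lemma}\label{L:fred}
Suppose that the Hilbert--Schmidt norm $\|G\|_2$ is less than $1$. Then
\[
\det(I-G)=\exp\Big(-\sum_{n\ge1}\frac1n\int G(q_1,q_2)G(q_2,q_3)\cdots G(q_n,q_1)\,dJ^{\otimes n}\Big),
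\]
and for $n\geq2$ the $n$-th integral is at most $\|G\|_2^n$ in modulus. If $\alpha_i,\alpha_i^*$ are bounded functions, then
\[
\det\Big(I-G-\sum_{i=1}^N\alpha_i\otimes\alpha_i^*\Big)=\det(I-G)\,\det\Big[\delta_{ij}-\int\alpha_i^*\,(I-G)^{-1}\alpha_j\,dJ\Big]_{i,j=1}^N .
\]
\end{lemma}

\subsection{On the characteristic function}

Consider points $y_1,\dots,y_n,z_1,\dots,z_n$ of $E$, and put
\[
L=\sum_j a(y_j)-\sum_ja(z_j),\qquad \chi=\det[\mathbf 1_{z_l\prec y_j}]_{j,l=1}^n .
\]
Taking exponentials out of the rows and of the columns, we get
\begin{equation}\label{factor}
\det[g_\lambda(y_j,z_l)]_{j,l=1}^n=\chi\,e^{-\lambda L}.
\end{equation}
We say that the points \emph{interlace} if each phase contains as many $y$'s as $z$'s and if, once these are sorted,
\begin{equation}\label{inter}
z_{(1)}\prec y_{(1)}\preceq z_{(2)}\prec y_{(2)}\preceq\cdots\qquad\text{in each phase.}
\end{equation}
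In that case $L$ is the measure of the union $V\subset E$ of the disjoint intervals $(z_{(j)},y_{(j)})$. Hence $0<L\le\tau$ when $n\ge1$.

\begin{lemma}\label{L:inter}
\begin{enumerate}
\item We have $\chi=\pm1$ if the points interlace, and $\chi=0$ otherwise.
\item Add the points $y_0=z_0=x$, where $x$ differs from all the others. Then $L$ is unchanged, and $\chi$ becomes $-\chi\mathbf 1_V(x)$ (that is, $0$ if the original points do not interlace).
\end{enumerate}
\end{lemma}

\begin{proof}
1. Sort the rows and the columns by phase and then by coordinate. The matrix becomes block diagonal, and it is singular unless the blocks are square. In a block, row $j$ consists of $n_j$ ones followed by zeros, and $n_j$ is nondecreasing. The block is invertible if and only if $n_j=j$ for all $j$, which is \eqref{inter}. It is then triangular with determinant $1$.

2. If the enlarged family interlaces, the equality $y_0=z_0$ must be one of the relations $y_{(j)}\preceq z_{(j+1)}$. So the original family interlaces and $x\in V$. Conversely, let $x$ lie in the interval of $V$ whose left end is $z_l$. Then the columns $0$ and $l$ of the enlarged matrix agree, except in row $0$, where their entries are $0$ and $1$. Subtracting column $l$ from column $0$ and expanding gives $-\chi$.
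\end{proof}

With $q_j=(y_j,z_j)$ as variables of integration for $j\ge1$, we define
\begin{align*}
\Delta(\lambda)&=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det[g_\lambda(y_j,z_l)]_{j,l=1}^n\,dJ^{\otimes n},\\
F_\lambda(y_0,z_0)&=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det[g_\lambda(y_j,z_l)]_{j,l=0}^n\,dJ^{\otimes n}.
\end{align*}
Thus $\Delta(\lambda)$ is the Fredholm determinant of the kernel $G_\lambda(q,q')=g_\lambda(y,z')$. We also write $F_\lambda$ for the operator on $\X$ with kernel $F_\lambda(y,z)$. Let $\nu$ be the sum over $n\geq0$ of the images of the measures $\frac{(-1)^n}{n!}\chi J^{\otimes n}$ under the map $L$.

\begin{theorem}\label{T:char}
\begin{enumerate}
\item We have $\Delta=\hat\nu$ and $\nu=\delta_0-k$, where $k$ is a finite signed measure on $(0,\tau]$. Moreover
\begin{equation}\label{type}
|\Delta(\lambda)|+\|F_\lambda\|\le C\max(1,e^{-\tau\Re\lambda})\qquad(\lambda\in\C).
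\end{equation}
\item The spectrum of $\A$ is the set of zeros of $\Delta$, and the order of a zero is the algebraic multiplicity of the eigenvalue. Outside this set, $R(\lambda)=F_\lambda/\Delta(\lambda)$.
\item The strong integral $W(t)=\int_{[0,t]}T(t-r)\,\nu(dr)$ vanishes for $t\ge\tau$. In other words, \eqref{renewal} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By \eqref{factor} and Lemma \ref{L:inter}, the $n$-th term of $\nu$ is carried by $(0,\tau]$ for $n\ge1$, and its total variation is at most $(\kappa\tau)^n/n!$. In the same way, $F_\lambda(y,z)$ is the Laplace transform of a measure on $[0,\tau]$ of total variation at most $e^{\kappa\tau}$. This gives \eqref{type}.

2. Expand the determinants in $F_\lambda$ along row $0$. The columns $1,\dots,n$ give equal contributions after integration, and we obtain Fredholm's identity
\[
F_\lambda(y_0,z_0)=\Delta(\lambda)g_\lambda(y_0,z_0)+\int g_\lambda(y_0,z)F_\lambda(y,z_0)\,J(dy,dz).
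\]
It means that $F_\lambda=\Delta(\lambda)R_0(\lambda)+R_0(\lambda)PF_\lambda$, so that $(\lambda-\A)F_\lambda=\Delta(\lambda)I$. If $\Delta(\lambda)\ne0$, then $\lambda-\A$ is onto. It is then invertible, because $\A$ has a compact resolvent, and $R(\lambda)=F_\lambda/\Delta(\lambda)$.

By the second part of Lemma \ref{L:inter},
\begin{equation}\label{trace}
\int_EF_\lambda(x,x)\,dx=-\int re^{-\lambda r}\nu(dr)=\Delta'(\lambda).
\end{equation}
Fix $\lambda_0\in\C$ and integrate over a small circle around it:
\[
\Theta(y,z)=\frac1{2\pi i}\oint\frac{F_\lambda(y,z)}{\Delta(\lambda)}\,d\lambda .
\]
This is a kernel of the spectral projection at $\lambda_0$, whose rank we call $d\ge0$. So $\Theta(y,z)=\sum_{j=1}^de_j(y)\phi_j(z)$ almost everywhere, where the $e_j\in D(A)$ are continuous and $\int e_j\phi_j=1$. For each $z$, the function $\Theta(\cdot,z)$ is left continuous, by dominated convergence, since $g_\lambda(\cdot,z)$ is. Hence for almost every $z$ the equality holds at every $y$ with $a(y)>0$. It follows that $\int\Theta(x,x)\,dx=d$. By \eqref{trace}, this integral is also the order of $\lambda_0$ as a zero of $\Delta$.

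3. Let $u\in\X$ and $\phi\in\X'$. For large $\Re\lambda$, the Laplace transform of $\langle W(\cdot)u,\phi\rangle$ is $\Delta(\lambda)\langle R(\lambda)u,\phi\rangle=\langle F_\lambda u,\phi\rangle$. By part 1, this is the transform of a measure on $[0,\tau]$. So $\langle W(t)u,\phi\rangle=0$ for almost every $t>\tau$, and this function is continuous on $[\tau,\infty)$.
\end{proof}

From now on,
\[
\ell:=\max\supp\nu\in[0,\tau].
\]

\subsection{On the number of eigenvalues}

Let $\mathcal N(r)$ be the number of eigenvalues of $\A$ in $\{|\lambda|\le r\}$, counted with algebraic multiplicity.

\begin{theorem}\label{T:weyl}
If $\ell=0$, then $\sigma(\A)=\emptyset$ and $T(\tau)=0$. If $\ell>0$, then
\[
\mathcal N(r)\sim\frac{\ell}{\pi}\,r\qquad(r\to\infty),
\]
and for each $\delta>0$ all but $o(r)$ of these eigenvalues satisfy $|\Re\lambda|\le\delta|\lambda|$.
\end{theorem}

\begin{proof}
If $\ell=0$, then $k=0$ and $\Delta\equiv1$, and we use Theorem \ref{T:char}. Otherwise we combine it with Theorem \ref{T:entire}(1), noting that $0\in\supp\nu$.
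\end{proof}

We now interpret $\ell$. Let $J_+$ be the restriction of $J$ to the complement of the diagonal, and suppose that $J_+\ge0$, as in every population model.

\begin{definition}
A \emph{cycle system} is a nonempty finite family of jumps $(y_j,z_j)\in\supp J_+$ which satisfies \eqref{inter} with strict inequalities only. Its \emph{duration} is $L$. We denote by $\ell^*$ the supremum of these durations, with $\ell^*=0$ if there is no cycle system.
\end{definition}

A cycle system is a family of closed life histories, made of growth and of jumps, which visits no state twice.

\begin{theorem}\label{T:cycles}
Suppose that $J_+\ge0$. Then $\ell\le\ell^*$, and $\ell>0$ if and only if $\ell^*>0$. Let $\ell(w)$ be the value of $\ell$ when $J_+$ is replaced by $wJ_+$ and the diagonal part of $J$ is kept. Then $\ell(w)=\ell^*$ for all $w$ in a dense $G_\delta$ subset of the positive cone of $L^\infty(J_+)$.
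\end{theorem}

\begin{proof}
The diagonal part of $J$ is the multiplication by a bounded function $-b$. Conjugation by $\exp(\int_0^ab)$ removes it and multiplies $J_+$ by a positive continuous function. This does not change $\ell^*$, and it does not change $\ell$, by Theorem \ref{T:weyl}. So we may assume that $J=J_+$. Then each set $\{y_j=z_l\}$ is $J^{\otimes n}$-null, since $J$ does not charge the diagonal and its first marginal has no atom. Hence almost every interlacing family is a cycle system, and $\ell\le\ell^*$.

Suppose that there is a cycle system. Following its intervals and its jumps, we find $q_1,\dots,q_n\in\supp J$ with $z_2\prec y_1,\dots,z_n\prec y_{n-1}$ and $z_1\prec y_n$. These relations persist in a neighbourhood. For large real $\lambda$ we have $\|G_\lambda\|_2^2\le\kappa^2\tau/(2\lambda)<1$. All the integrals in the first formula of Lemma \ref{L:fred} are then nonnegative, and the $n$-th is positive. So $\Delta(\lambda)<1$ and $\ell>0$.

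For the last statement we may assume that $\ell^*>0$. Let $0<\delta<\ell^*$, and take a cycle system $q_1,\dots,q_n$ of duration larger than $\ell^*-\delta$. Choose disjoint neighbourhoods $O_j$ of the $q_j$ so small that $\chi=\pm1$ is constant and $L>\ell^*-\delta$ on $O_1\times\dots\times O_n$. Let $\nu_w$ be the measure associated with $wJ$. For $w=\sum_j\zeta_j\mathbf 1_{O_j}$, the coefficient of $\zeta_1\cdots\zeta_n$ in $\nu_w$ is, up to sign, the image under $L$ of $J^{\otimes n}$ restricted to $O_1\times\dots\times O_n$. Therefore the map
\[
w\longmapsto\nu_w|_{(\ell^*-\delta,\tau]}
\]
is not identically zero on the real space $L^\infty(J)$. It is continuous, and it is an entire function along every line. So the set where it does not vanish is open and dense. The positive cone is the closure of its interior, and we conclude by Baire's theorem, letting $\delta\to0$ along a sequence.
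\end{proof}

\subsection{On the convergence of the modal series}

Since $k$ has no atom at $0$, $\Delta(\lambda)\to1$ uniformly as $\Re\lambda\to+\infty$. Fix $\omega>0$, larger than the type of the semigroup, such that $|\Delta|\ge1/2$ on $\{\Re\lambda\ge\omega\}$. In this subsection
\[
x=\omega-\Re\lambda
\]
is called the \emph{depth} of $\lambda$, and $x^+=\max(x,0)$. By \eqref{type} there is $C_0\geq1$ such that
\begin{equation}\label{type2}
|\Delta(\lambda)|\le C_0e^{\tau x^+},\qquad\|F_\lambda\|\le C_0e^{\tau x^+}.
\end{equation}
The difficulty is that we know almost nothing about the zeros of $\Delta$ near the imaginary direction. The next lemma finds a way between them.

\begin{lemma}\label{L:escape}
Let $\varepsilon>0$. There are constants $\Lambda,C,X_0>0$ with the following property. For all $X\ge X_0$ and $Y\in\R$, there is a simple smooth arc $\Gamma$ from $\omega+iY$ to the line $x=X$, which is contained in $\{|\Im\lambda-Y|\le\Lambda X\}$, avoids the zeros of $\Delta$, and satisfies
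\[
\int_\Gamma\frac{e^{-2\varepsilon x^+}}{|\Delta(\lambda)|}\,|d\lambda|\le C .
\]
\end{lemma}

\begin{proof}
Choose $d>0$, $\Lambda>0$ and $X_0$ such that
\[
e^{\varepsilon d/2}>8C_0,\qquad\Lambda^2=8(\tau+2\varepsilon)/\varepsilon,\qquad X_0\ge2d,\qquad\Lambda X_0>16\,C_0d .
\]
Let $\lambda_0=\omega+iY$, write $\lambda-\lambda_0=-x+i\eta$, and define
\[
f(\lambda)=\Delta(\lambda)\exp\Big(-\varepsilon(\lambda-\lambda_0)+\frac{\varepsilon}{2X}(\lambda-\lambda_0)^2\Big),\qquad U=\{-2d<x<X,\ |\eta|<\Lambda X\}.
\]
Then $|f|=|\Delta|\exp\big(\varepsilon x+\frac{\varepsilon}{2X}(x^2-\eta^2)\big)$. By \eqref{type2} we have, on $\overline U$,
\begin{equation}\label{fbounds}
|f|\le|\Delta|e^{2\varepsilon x^+},\qquad|f|\le C_0e^{-\varepsilon d/2}\ \text{ if }x\le-d,\qquad|f|\le C_0\ \text{ if }|\eta|\ge\Lambda X/2 .
\end{equation}

Consider the differential equation in complex time
\[
\Phi'(\zeta)=f(\Phi(\zeta)),\qquad\Phi(0)=\lambda_0 .
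\]
Let $\rho$ be the supremum of the radii of the discs centred at $0$ on which $\Phi$ is holomorphic with values in $U$. On such a disc $\Re(\Phi-\lambda_0)<2d$. Carath\'eodory's inequality gives
\[
\tfrac12\le|\Delta(\lambda_0)|=|\Phi'(0)|\le4d/\rho,\qquad\text{so that}\qquad\rho\le8d .
\]
As $f$ is bounded on $U$, the function $\Phi$ is Lipschitz on $\{|\zeta|<\rho\}$ and extends continuously to the closed disc. If all its boundary values were in $U$, local existence and uniqueness would continue $\Phi$ to a larger disc with values in $U$. Hence $\Phi(\zeta_*)\in\partial U$ for some $\zeta_*$ of modulus $\rho$.

Let $\Gamma=\Phi([0,\zeta_*])$. This is a trajectory of the vector field $(\zeta_*/\rho)f$, run with speed $|f|$ during the time $\rho\le8d$. It contains no zero of $f$, because these are equilibria. It is simple, because otherwise it would be periodic and would not reach $\partial U$. By \eqref{fbounds}, crossing the strip $-2d\le x\le-d$ would take a time at least $de^{\varepsilon d/2}/C_0>8d$. Crossing one of the strips $\Lambda X/2\le|\eta|\le\Lambda X$ would take a time at least $\Lambda X/(2C_0)>8d$. Thus $\Gamma$ ends on the side $x=X$. Finally
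\[
\int_\Gamma\frac{e^{-2\varepsilon x^+}}{|\Delta|}\,|d\lambda|\le\int_\Gamma\frac{|d\lambda|}{|f|}=\rho\le8d .\qedhere
\]
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{T:series}
Let $t_0>\tau$. There is an increasing sequence of finite sets $\Sigma_n$, with union $\sigma(\A)$, such that the sums
\[
S_n(t)=\sum_{\lambda\in\Sigma_n}T(t)\Pi_\lambda
\]
have the following properties for every $t\ge t_0$.
\begin{enumerate}
\item We have $S_n(t)u\to T(t)u$ in $\X$ for all $u\in D(A)$, and more generally for all $u\in\X$ such that
\begin{equation}\label{dini}
\int_{|h|<\tau}\|T(t+h)u-T(t)u\|\,\frac{dh}{|h|}<\infty .
\end{equation}
\item For all $u\in\X$, the cumulative size distributions of $S_n(t)u$ converge in $L^1$ to those of $T(t)u$.
\end{enumerate}
\end{theorem}

\begin{proof}
Step 1: the contours. Let $2\varepsilon=t_0-\tau$, take $\Lambda$ from Lemma \ref{L:escape}, and for large $n$ put $Y_n=4^n$ and $X_n=Y_n/(2\Lambda)$. The exceptional discs of Theorem \ref{T:entire}(2) which meet $\{0\le x\le X_n,\ |\Im\lambda|\le2Y_n\}$ have total diameter $o(Y_n)$. So there is $x_n\in[X_n/2,X_n]$ such that
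\begin{equation}\label{left}
|\Delta(\lambda)|\ge e^{-\varepsilon x_n}\qquad\text{for }x=x_n,\ |\Im\lambda|\le2Y_n .
\end{equation}
Take the arc of Lemma \ref{L:escape} with $X=X_n$ and $Y=Y_n$. Stop it when it first reaches the depth $x_n$, and keep the part which follows its last visit to the depth $0$. This gives an arc $\Gamma_n$ in $\{Y_n/2\le\Im\lambda\le3Y_n/2\}$, starting at a point $\omega+i\xi_n$.

The arc $\Gamma_n$, its complex conjugate, and two vertical segments at the depths $0$ and $x_n$ bound a Jordan domain $\Omega_n$. We have
\[
\{0<x<X_n/2,\ |\Im\lambda|<Y_n/2\}\subset\Omega_n\subset\{0<x<X_n,\ |\Im\lambda|<3Y_n/2\}.
\]
Hence the sets $\Sigma_n=\sigma(\A)\cap\Omega_n$ are finite, increase, and exhaust $\sigma(\A)$. Let $\partial'\Omega_n$ be the boundary of $\Omega_n$ without its right side. Since $\nu$ is real, $|\Delta(\bar\lambda)|=|\Delta(\lambda)|$. Lemma \ref{L:escape} and \eqref{left} then give
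\begin{equation}\label{contour}
\sup_n\int_{\partial'\Omega_n}\frac{e^{-2\varepsilon x}}{|\Delta(\lambda)|}\,|d\lambda|<\infty .
\end{equation}

Step 2: the remainder. By the residue theorem $S_n(t)=I_n(t)+I_n'(t)$, where
\[
I_n(t)=\frac1{2\pi i}\int_{\omega-i\xi_n}^{\omega+i\xi_n}e^{\lambda t}R(\lambda)\,d\lambda,\qquad I_n'(t)=\frac1{2\pi i}\int_{\partial'\Omega_n}e^{\lambda t}R(\lambda)\,d\lambda .
\]
For $t\ge t_0$ and $\lambda\in\partial'\Omega_n$, Theorem \ref{T:char} and \eqref{type2} give
\[
|e^{\lambda t}|\,\big(1+\|R(\lambda)\|\big)\le2C_0\,e^{\omega t}\,\frac{e^{-2\varepsilon x}}{|\Delta(\lambda)|}.
\]
By \eqref{contour}, the operators $I_n'(t)$ are bounded uniformly in $n$. If $u\in D(A)$, then $R(\lambda)u=\lambda^{-1}(u+R(\lambda)\A u)$, and $|\lambda|\ge cY_n$ on $\partial'\Omega_n$. So $\|I_n'(t)u\|=O(1/Y_n)$. By density, $I_n'(t)u\to0$ for all $u\in\X$.

Step 3: conclusion. Writing $R(\lambda)$ as a Laplace transform, we get
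\[
I_n(t)u=\int_0^\infty\frac{\sin\xi_n(t-r)}{\pi(t-r)}\,e^{\omega(t-r)}T(r)u\,dr,
\]
where $e^{-\omega r}T(r)u$ is Bochner integrable and $\xi_n\to\infty$. Under \eqref{dini}, this tends to $T(t)u$ by Dini's test, whose proof uses only the Riemann--Lebesgue lemma. If $u\in D(A)$, the orbit is of class $C^1$ and \eqref{dini} holds. This proves part 1.

For $u\in\X$, apply part 1 to $R(\omega)u$. We find that $R(\omega)(S_n(t)u-T(t)u)\to0$. Since $R_0(0)=\big(I+R_0(0)(\omega-P)\big)R(\omega)$, the same holds with $R_0(0)$ in place of $R(\omega)$. As $(R_0(0)v)_i(s)=\gamma_i(s)^{-1}\int_0^sv_i$, this is part 2.
\end{proof}

\begin{remark}
The time $\tau$ is optimal for every $N$. Let $J$ be the Lebesgue measure on the union of the sets $E_i\times E_{i+1}$, $i<N$. There is no cycle system, so the spectrum is empty and $S_n(t)=0$. But $T(t)\ne0$ for $t<\tau$, since a lineage can cross almost all of each phase in turn.
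\end{remark}

\subsection{On completeness and small solutions}

A solution is called \emph{small} if $e^{ct}\|T(t)u\|\to0$ for every $c>0$. Let $\mathcal S$ be the space of the initial data of small solutions, and let $\mathcal M$ be the closed span of the generalized eigenfunctions.

\begin{theorem}\label{T:small}
For every $t\ge\tau-\ell$,
\[
\mathcal M=\overline{T(t)\X},\qquad\mathcal S=\ker T(t)=\bigcap_{\lambda\in\sigma(\A)}\ker\Pi_\lambda .
\]
\end{theorem}

\begin{proof}
On each finite-dimensional space $\Pi_\lambda\X$ the semigroup extends to a group. Hence, for all $t\ge0$,
\begin{equation}\label{easy}
\mathcal M\subset\overline{T(t)\X},\qquad\ker T(t)\subset\mathcal S\subset\bigcap_\lambda\ker\Pi_\lambda .
\end{equation}
Let $u\in\X$ and $\phi\in\X'$. Suppose either that $\Pi_\lambda u=0$ for all $\lambda$, or that $\phi$ vanishes on $\mathcal M$. Put $h(t)=\langle T(t)u,\phi\rangle$ for $t\geq0$, and $h(t)=0$ for $t<0$. Then $h(t)=0$ for $t>\tau$, by Theorem \ref{T:series}. In the first case we apply that theorem to $R(\omega)u$, and in the second to the elements of the dense subspace $D(A)$.

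By Theorem \ref{T:char}, $\nu*h=\langle W(\cdot)u,\phi\rangle$ vanishes on $[\tau,\infty)$. Theorem \ref{T:entire}(3) and continuity show that $h=0$ on $[\tau-\ell,\infty)$. The Hahn--Banach theorem gives the reverse inclusions.
\end{proof}

To characterize completeness we solve the eigenvalue equation backwards from the maximal size. Let $p>\kappa$, and let $R^-$ be the operator with kernel
\[
g^-(y,z)=-\mathbf 1_{y\preceq z}\,e^{-p(a(z)-a(y))} .
\]
Then $\|R^-\|\le1/p$. For $b\in\C^N$, the problem
\begin{equation}\label{back}
(\partial_a-p-P)v=0,\qquad v_i(\tau_i)=b_i\quad(1\le i\le N)
\end{equation}
is equivalent to $v=(b_ie^{-p(\tau_i-a)})_i+R^-Pv$. So it has a unique solution in $W^{1,1}(E)$. We define the $N\times N$ \emph{transfer matrix} by $Q(p)b=(v_i(0))_i$. The next lemma is a formula of Jost--Pais type \cite{JP}.

\begin{lemma}\label{L:transfer}
There is $C>0$ such that, for large $p$,
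\[
C^{-1}|\Delta(-p)|\le e^{p\tau}|\det Q(p)|\le C|\Delta(-p)| .
\]
Consequently $\ell=\tau+\limsup_{p\to\infty}p^{-1}\log|\det Q(p)|$.
\end{lemma}

\begin{proof}
At every point of $E\times E$ we have
\[
g_{-p}(y,z)=g^-(y,z)+\sum_i\alpha_i(y)\alpha_i^*(z),\qquad\alpha_i=\mathbf 1_{E_i}e^{pa},\quad\alpha_i^*=\mathbf 1_{E_i}e^{-pa}.
\]
The kernel $G^-(q,q')=g^-(y,z')$ is bounded by $1$, and $\|G^-\|_2^2\le\kappa^2\tau/(2p)$. By the first formula of Lemma \ref{L:fred}, $|\det(I-G^-)|$ stays between two positive constants for large $p$.

Let $v^j$ solve \eqref{back} with $b_i=\delta_{ij}e^{p\tau_j}$. Then $v^j=\alpha_j+R^-Pv^j$. So $(I-G^-)^{-1}$ maps the function $(y,z)\mapsto\alpha_j(y)$ to $(y,z)\mapsto v^j(y)$. Moreover
\[
\delta_{ij}-\int\alpha_i^*(z)v^j(y)\,J(dy,dz)=v^j_i(0)=Q_{ij}(p)\,e^{p\tau_j}.
\]
The second formula of Lemma \ref{L:fred} gives $\Delta(-p)=\det(I-G^-)\,e^{p\tau}\det Q(p)$. The formula for $\ell$ follows from the bound $|\Delta(-p)|\le Ce^{\ell p}$ and Theorem \ref{T:entire}(2).
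\end{proof}

\begin{theorem}\label{T:complete}
The following assertions are equivalent.
\begin{enumerate}
\item The generalized eigenfunctions are complete, i.e.\ $\mathcal M=\X$.
\item There is no nonzero small solution.
\item $T(t)$ is injective for all $t\ge0$.
\item $\ell=\tau$, i.e.\ $\mathcal N(r)\sim\tau r/\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{T:small} and \eqref{easy}, assertions 2 and 3 are equivalent, and assertion 4 implies the others.

Suppose that assertion 1 or assertion 3 holds. Then $T(\tau-\ell)$ has dense range or is injective. For $t\ge\ell$ we have $W(t)=T(t-\ell)W(\ell)=W(\ell)T(t-\ell)$. Since $W(\tau)=0$, we get $W(\ell)=0$ in both cases. Hence
\[
F_\lambda=\int_0^\ell e^{-\lambda t}W(t)\,dt,\qquad\text{and}\qquad\|F_{-p}\|\le Ce^{\ell p}\quad(p>0).
\]
By Theorem \ref{T:entire}(2) there is a sequence $p\to\infty$ along which $|\Delta(-p)|=e^{\ell p+o(p)}$. Along it, $\|R(-p)\|\le e^{o(p)}$.

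Let $c\in\C^N$, regarded as a function on $E$ which is constant in each phase, and put
\[
v=c+R(-p)(p+P)c .
\]
Then $(\partial_a-p-P)v=0$ and $v_i(0)=c_i$. We have $\|v\|\le e^{o(p)}|c|$ and $\|\partial_av\|\le(p+\kappa)\|v\|$. So the vector $b=(v_i(\tau_i))_i$ satisfies $|b|\le e^{o(p)}|c|$, and $Q(p)b=c$. Thus $Q(p)$ is invertible and $\|Q(p)^{-1}\|\le e^{o(p)}$. It follows that $|\det Q(p)|\ge e^{-o(p)}$ along the sequence, and Lemma \ref{L:transfer} gives $\ell=\tau$.
\end{proof}

\section{Two-phase models with distributed recruitment}

We return to \eqref{model}, so that $N=2$ and $\tau=\tau_1+\tau_2$. As in \cite{MR}, the functions $\mu,c_1,c_2$ are bounded and nonnegative, $\beta\ge0$, and $Ku=\int_0^m\beta(\cdot,y)u(y)\,dy$ is bounded on $L^1(0,m)$. We write $\A=\B+B_3$, where $B_3(u_1,u_2)=(Ku_1,0)$.

\subsection{Spectrum and time expansion}

The dichotomy in the first part of the next theorem refines \cite[Theorem 2.10]{MR}, where \eqref{nonempty} is shown to characterize the existence of an eigenvalue.

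\begin{theorem}\label{T:two}
\begin{enumerate}
\item If
\begin{equation}\label{nonempty}
\int_0^\delta\int_\delta^m\beta(s,y)\,dy\,ds>0\quad\text{for some }\delta\in(0,m),
\end{equation}
then $\mathcal N(r)\sim\ell r/\pi$ with $\ell>0$, and $\A$ has infinitely many nonreal eigenvalues. Otherwise $\sigma(\A)=\emptyset$ and $T(\tau)=0$.
\item Suppose that the functions $\beta(\cdot,y)$ are bounded, uniformly in $y$, in $BV(0,m)$ or in $C^\alpha([0,m])$ for some $\alpha\in(0,1]$. Then, in Theorem \ref{T:series}, $S_n(t)u\to T(t)u$ for all $u\in\X$ and $t\ge t_0$. The convergence holds in operator norm for $t\ge t_0+\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Under \eqref{nonempty}, $\supp J_+$ contains a jump to a smaller size within phase $1$, and this jump alone is a cycle system. If \eqref{nonempty} fails, no jump of $\supp J_+$ decreases the size. In a cycle system the sizes of the $y_j$ have a larger sum than those of the $z_j$, so there is none. We conclude with Theorems \ref{T:weyl} and \ref{T:cycles}.

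2. By part 1 with $\beta=0$, we have $T_\B(t)=0$ for $t\ge\tau$. For such $t$, Duhamel's formula reads $T(t)=\int_0^tT_\B(t-r)B_3T(r)\,dr$. Hence, for $0<h<1$,
\[
\|T(t+h)-T(t)\|\le C\big(h+\|(T_\B(h)-I)B_3\|\big)\le C'\big(h+\|(T_A(h)-I)B_3\|\big),
\]
locally uniformly in $t\ge\tau$. Now $T_A(h)$ is the shift by $h$ in the variable $a$. So the last norm is $O(h^\alpha)$, with $\alpha=1$ in the $BV$ case, and \eqref{dini} holds for all $u$.

The same estimate shows that $\lambda R(\lambda)T(\tau)\to T(\tau)$ in norm as $\lambda\to+\infty$. Thus $T(\tau)$ is compact. As $S_n(t)=S_n(t-\tau)T(\tau)$, strong convergence at time $t-\tau$ gives norm convergence at time $t$.
\end{proof}

\subsection{On completeness}

We first compute the transfer matrix. In terms of the fluxes $v_i=\gamma_iu_i$ and of the variable $s$, problem \eqref{back} is
\[
v'=M_p(s)v+\begin{pmatrix}Ku_1\\0\end{pmatrix},\quad v(m)=b,\qquad
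M_p=\begin{pmatrix}(p-\mu-c_1)/\gamma_1&c_2/\gamma_2\\c_1/\gamma_1&(p-c_2)/\gamma_2\end{pmatrix}.
\]
Let $\Psi(s,y)$ be the propagator of $v'=M_pv$, with $\Psi(y,y)=I$. For $s\le y$ and $p>0$,
\begin{equation}\label{psi}
\begin{gathered}
\|\Psi(s,y)\|\le C\exp\Big(-p\int_s^y\min_i\frac1{\gamma_i}\Big)\le Ce^{-p(y-s)/\bar\gamma},\\
\Psi_{11}(s,y)\ge e^{-p(y-s)/\gamma_0},\qquad\det\Psi(s,y)\ge e^{-2p(y-s)/\gamma_0}.
\end{gathered}
\end{equation}
The first bound is Gronwall's inequality and the third is Liouville's formula. The second holds because the backward system becomes cooperative when $v_2$ is changed into $-v_2$.

Put
\[
\psi_i(s)=\Psi_{i1}(0,s),\qquad\theta_j(y)=\Psi_{1j}(y,m)/\gamma_1(y),
\]
and let $V_p$ be the operator on $L^1(0,m)$ with kernel $\mathbf 1_{s<y}\Psi_{11}(s,y)/\gamma_1(s)$. By \eqref{psi}, $\|V_p\|=O(1/p)$. Variation of constants gives $u_1=b_1\theta_1+b_2\theta_2-V_pKu_1$. Hence, for large $p$,
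\begin{equation}\label{Qform}
Q_{ij}(p)=\Psi_{ij}(0,m)-\int_0^m\psi_i\,K_p\theta_j,\qquad K_p=K(I+V_pK)^{-1}.
\end{equation}

\begin{theorem}\label{T:twist}
Suppose that $\beta\in C^2([0,m]^2)$ satisfies \eqref{twist}. The following assertions are equivalent.
\begin{enumerate}
\item The semigroup is irreducible.
\item $\inf\supp c_1=0$ and $\sup\supp c_2=m$.
\item The generalized eigenfunctions are complete.
\item $\mathcal N(r)\sim(\tau_1+\tau_2)\,r/\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorem 2.6]{MR}, irreducibility is equivalent to assertion 2 together with the positivity of the integral in \eqref{nonempty} for \emph{every} $\delta\in(0,m)$. This positivity holds here, since by \eqref{twist} $\beta$ vanishes identically in no neighbourhood of $(0,m)$. So assertions 1 and 2 are equivalent. Assertions 3 and 4 are equivalent by Theorem \ref{T:complete}.

If $c_1=0$ on some interval $(0,\delta)$, then $u_2(t)$ vanishes there for $t\ge\tau_2$, and $T(t)$ does not have dense range. If $c_2=0$ on some interval $(m-\delta,m)$, resting individuals which start there leave in finite time, and $T(\tau_2)$ is not injective. So assertion 3 implies assertion 2. It remains to show that assertion 2 implies $\ell=\tau$.

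Step 1: the kernel of $K_p$. Since $K_p=K-K(I+V_pK)^{-1}V_pK$, this operator has the kernel
\[
\beta_p(s,y)=\beta(s,y)-\big\langle\beta(s,\cdot),(I+V_pK)^{-1}V_p\,\beta(\cdot,y)\big\rangle .
\]
Thus $\beta_p$, $\partial_s\beta_p$, $\partial_y\beta_p$ and $\partial_s\partial_y\beta_p$ converge uniformly to the same derivatives of $\beta$ as $p\to\infty$. Subtract the first row from the second, and the first column from the second, in the matrix $[\beta_p(s_j,y_l)]_{j,l=1}^2$. By \eqref{twist}, there are $\delta,c>0$ such that, for large $p$, its determinant has a fixed sign and satisfies
\begin{equation}\label{mid}
\big|\det[\beta_p(s_j,y_l)]\big|\ge c\,(s_2-s_1)(y_2-y_1)
\end{equation}
on the set $Z_\delta=\{0<s_1<s_2<\delta,\ m-\delta<y_1<y_2<m\}$.

Step 2: localization. The entries of $Q(p)$ are bounded. By \eqref{psi}, we change them by $O(e^{-p\delta/\bar\gamma})$ if, in \eqref{Qform}, we drop $\Psi(0,m)$ and integrate only over $s<\delta$, $y>m-\delta$. The integral form of the Cauchy--Binet formula, applied twice, gives
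\begin{equation}\label{CB}
\det Q(p)=\int_{Z_\delta}\det[\psi_i(s_j)]\,\det[\beta_p(s_j,y_l)]\,\det[\theta_i(y_l)]\,ds\,dy+O(e^{-p\delta/\bar\gamma}).
\end{equation}

Step 3: the outer determinants. From $\partial_s\Psi(0,s)=-\Psi(0,s)M_p(s)$ we get
\[
\psi_1\psi_2'-\psi_2\psi_1'=-\frac{c_1}{\gamma_1}\det\Psi(0,s).
\]
Integrating $(\psi_2/\psi_1)'$ and using \eqref{psi}, we obtain
\[
-\det[\psi_i(s_j)]=\psi_1(s_1)\psi_1(s_2)\int_{s_1}^{s_2}\frac{c_1\det\Psi(0,s)}{\gamma_1\psi_1^2}\,ds\ \ge\ c\,e^{-4ps_2/\gamma_0}\int_{s_1}^{s_2}c_1 .
\]
Likewise, the Wronskian of $\Psi_{11}(\cdot,m)$ and $\Psi_{12}(\cdot,m)$ is $(c_2/\gamma_2)\det\Psi(\cdot,m)$, so that
\[
\det[\theta_i(y_l)]\ \ge\ c\,e^{-4p(m-y_1)/\gamma_0}\int_{y_1}^{y_2}c_2 .
\]

Step 4: conclusion. The integrand in \eqref{CB} has a fixed sign. Restrict the integral to $Z_{\delta'}$, where $0<\delta'<\delta$. By \eqref{mid} and Step 3, its modulus is at least $c(\delta')e^{-8p\delta'/\gamma_0}$. Here $c(\delta')>0$, because by assertion 2 neither $c_1$ on $(0,\delta')$ nor $c_2$ on $(m-\delta',m)$ vanishes almost everywhere. For small $\delta'$ this dominates the error term in \eqref{CB}. Letting $p\to\infty$ and then $\delta'\to0$, we find
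\[
\liminf_{p\to\infty}p^{-1}\log|\det Q(p)|\ge0 .
\]
By Lemma \ref{L:transfer}, $\ell=\tau$.
\end{proof}

Condition \eqref{twist} defines an open and dense set of nonnegative $C^2$ kernels. It cannot simply be dropped.

\begin{theorem}\label{T:sep}
If $\beta(s,y)=\beta_1(s)\beta_2(y)$, then
\[
\ell\le\int_0^m\max\Big(\frac1{\gamma_1},\frac1{\gamma_2}\Big)\,ds<\tau_1+\tau_2 .
\]
In particular the generalized eigenfunctions are not complete, and some nonzero solution vanishes in finite time.
\end{theorem}

\begin{proof}
The operator $K_p$ has rank at most one. By \eqref{Qform}, $Q(p)-\Psi(0,m)$ is a bounded matrix of rank at most one. Hence \eqref{psi} gives $|\det Q(p)|\le C\exp(-p\int_0^m\min_i\gamma_i^{-1})$. We conclude with Lemma \ref{L:transfer} and Theorem \ref{T:complete}.
\end{proof}

\begin{remark}
Take positive constants $c_1,c_2$, $\gamma_1=\gamma_2=1$ and $\beta(s,y)=1+\delta sy$. The semigroup is irreducible and has asynchronous exponential growth for every $\delta\ge0$, by \cite{MR}. For $\delta>0$ the modes are complete and $\ell=2m$. For $\delta=0$ they are not complete and $\ell\le m$, although $\ell^*=2m$. So the equality $\ell=\ell^*$ of Theorem \ref{T:cycles} can fail for special kernels.
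\end{remark}

\begin{remark}
All of Section 2 applies to the two-phase model with equal mitosis, where $Ku(s)=4b(2s)u(2s)\mathbf 1_{s<m/2}$ for a bounded division rate $b\geq0$. If $b$, $c_1$ and $c_2$ are positive almost everywhere, then $\ell^*=\tau$. Indeed, choose
\[
y/2<s<y'/2<y<s'<y'<m,
\]
with $y'$ close to $y$. The divisions at $y$ and $y'$, a switch to rest at $s$ and a switch to activity at $s'$ form a cycle system. It covers almost all of $(y/2,y)$ in both phases, and the construction can be repeated on successive dyadic intervals. Thus the spectrum obeys a Weyl law with $\ell>0$, and the modes are complete for generic rates in the sense of Theorem \ref{T:cycles}.
\end{remark}

\end{document}
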